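# A short proof of fluctuation averaging for random band matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yin proved that the error in the self-consistent equation for the squared resolvent entries of a random band matrix, summed against any bounded weight, is at most $1+\Gamma^2\Phi^2$. Here $\Phi$ is the entrywise error of the generalized resolvent and $\Gamma$ bounds the Euclidean norms of its rows and columns. Their proof is a long graphical expansion. We give a short proof that uses only the Schur complement formula and the covariance of two quadratic forms. It also gives an off-diagonal estimate and needs no band structure. We then derive their delocalization theorem in a slightly stronger form.

## 1. Introduction

### 1.1 Results

Let $H$ be an $n\times n$ real symmetric or complex Hermitian matrix whose entries are centred and independent up to symmetry. Put

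$$s_{xy}=\mathbb E|H_{xy}|^2,\qquad s'_{xy}=\mathbb EH_{xy}^2,\qquad S=(s_{xy}),\qquad S'=(s'_{xy}).$$

Thus $S'=S$ in the real case. We always assume $\mathbb E|H_{xy}|^k\le C_ks_{xy}^{k/2}$ for every $k$. The *generalized resolvent* is

$$G=(H-Z)^{-1},\qquad Z=\operatorname{diag}(z_x)\ \text{deterministic},\qquad \operatorname{Im}z_x\ge n^{-C}.$$

It is compared with a deterministic matrix $M=\operatorname{diag}(M_x)$ solving

$$M_x^{-1}=-z_x-\sum_as_{xa}M_a. \tag{1}$$

The letters $c,C$ denote positive constants, and $\|\cdot\|_{\max}$ is the largest modulus of an entry. We write $U_1\prec U_2$, or $U_1=O_\prec(U_2)$, if for all fixed $\epsilon,K>0$ we have $\mathbb P(|U_1|>n^\epsilon U_2)\le n^{-K}$ for large $n$, uniformly in all indices.

**Theorem 1.** *Let $\Phi$ and $\Gamma$ be deterministic, with $n^{-C}\le\Phi\le n^{-\delta}$ for a fixed $\delta>0$. Assume:*

- **(A1)** *$s_{xy}\le C\Phi^2$ and $\sum_ys_{xy}\le C$.*
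- **(A2)** *$M$ solves (1), $c\le|M_x|\le C$, and both $(1-M^2S)^{-1}$ and $(1-M^2S')^{-1}$ have absolute row and column sums at most $C$.*
- **(A3)** *$\|G-M\|_{\max}\prec\Phi$ and $\max_y\sum_x|G_{xy}|^2\prec\Gamma^2$.*

*Then for every deterministic $\beta$ with $\|\beta\|_\infty\le C$,*

$$\max_{y,y'}\Big|\sum_x\beta_x\Big(\overline{G_{xy}}G_{xy'}-|M_x|^2\sum_as_{xa}\overline{G_{ay}}G_{ay'}\Big)\Big|\prec\theta:=1+\Gamma^2\Phi^2. \tag{2}$$

Call $H$ a *band matrix* if it is indexed by the torus $\mathbb Z_N^d$, so that $n=N^d$, and for some $N^c\le W\le N$,

$$\frac{c_s}{W^d}\mathbf 1_{|x-y|\le c_sW}\le s_{xy}\le\frac{C_s}{W^d}\mathbf 1_{|x-y|\le C_sW},\qquad\Big|\sum_ys_{xy}-1\Big|\le\zeta. \tag{3}$$

Here $|\cdot|$ is the periodic sup distance. Yang and Yin [YY] state and prove their results for real symmetric band matrices, and remark that they also hold in the complex case. We treat both together. For complex band matrices we adopt the usual convention $\mathbb EH_{xy}^2=0$ for $x\ne y$.

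Let $m=m(z)$ be the solution of $m^{-1}=-z-m$ in $\mathbb C_+$, and put $T_{xy}=\sum_as_{xa}|G_{ay}|^2$.

**Corollary 2** ([YY, Theorem 2.11]). *For $\kappa>0$ there is $c_0>0$ with the following property. Let $H$ be a band matrix, and let $z\in\mathbb C_+$ satisfy*

$$|\operatorname{Re}z|\le2-\kappa,\qquad|z|\le\kappa^{-1},\qquad\zeta+\max_x|z_x-z|\le c_0.$$

*Let $M$ be the solution of (1) near $m(z)$. If (A3) holds with $W^{-d/2}\le\Phi\le N^{-\delta}$, then for every bounded deterministic $\beta$,*

$$\max_y\Big|\sum_x\beta_x\big(|G_{xy}|^2-|M_x|^2T_{xy}\big)\Big|\prec1+\Gamma^2\Phi^2 .$$

The other main result of [YY] concerns the eigenvalues $\lambda_\alpha$ and orthonormal eigenvectors $\psi_\alpha$ of $H$. The bulk eigenvectors localized on scale $l$ are indexed by

$$\mathcal A_{\varepsilon,\kappa,l}=\Big\{\alpha:\ |\lambda_\alpha|<2-\kappa,\ \ \sum_x|\psi_\alpha(x)|\Big(\sum_{y:|y-x|\ge l}|\psi_\alpha(y)|^2\Big)^{1/2}\le\varepsilon\Big\}.$$

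**Theorem 3.** *Let $H$ be a band matrix with $\zeta=0$ and with $s_{xy}$ depending only on $x-y$. Suppose $d\ge2$ and $N\prec W^{1+d/2}$. Then for fixed $\kappa>0$, all $\varepsilon\le1/2$ and all integers $1\le l\le N$,*

$$N^{-d}|\mathcal A_{\varepsilon,\kappa,l}|\prec(l/N)^2 .$$

This implies [YY, Theorem 2.7], which gives the bound $C\sqrt\varepsilon+O_\prec(N^{-2c})$ for $l\le N^{1-c}$. That bound is trivial for $\varepsilon>1/2$.

### 1.2 Previous work and what is new

Erdős, Knowles and Yau [EKY] proved fluctuation averaging for monomials in resolvent entries by a graphical expansion. It was applied to delocalization in [EKYY1]. For the sum in Corollary 2, their bound has $N^d\Phi^4$ in place of $\Gamma^2\Phi^2$.

Yang and Yin obtained the factor $\Gamma^2$ by a further graphical analysis, occupying Sections 3–6 and Appendix B of [YY]. Their estimate completed the proof of delocalization and universality for $d=1$ and $W\gg N^{3/4}$ in [BYY, BYYY].

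Shorter arguments were known for weaker statements. The simpler estimate in [BYYY] reaches $W\gg N^{6/7}$. He and Marcozzi [HM] use cumulant expansions and Fourier analysis for the ordinary resolvent. They reach $W\gg N^{7/9}$ for $d=1$, and $N\ll W^{1+d/(d+1)}$ for $d\ge2$.

Much stronger delocalization results are now known: for $d=1$ and $W\gg N^{1/2}$ [YaY, ER], and for Gaussian models with $d\ge2$ and $W\ge N^\epsilon$ [YYY, DYYY1, DYYY2]. These rest on high-order diagrammatic expansions or on hierarchies of multi-resolvent estimates. To our knowledge, the proof in [YY] has remained the only proof of Corollary 2.

The main contribution here is the proof of Theorem 1 in Sections 2 and 3. It uses no graphs, no cumulant expansion, no large deviation estimate and no earlier fluctuation averaging result. Theorem 1 also extends the statement in [YY]: it allows $y\ne y'$, and it needs no spatial structure. Section 4 verifies (A2) for band matrices. Only Section 5, which proves Theorem 3, quotes results from random matrix theory.

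### 1.3 The idea

Expanding all $p$ factors of a $p$-th moment produces $p$ sums over the whole torus. Each must yield a factor $\Gamma^2$, and keeping the sums suitably nested is the central difficulty in [YY].

We instead regard the sums in (2) as the entries of one matrix $F=G^*DG$, with $D$ diagonal. Removing a row and column of $H$ changes each column of $G$ by a multiple of another column. It therefore changes an entry of $F$ by small multiples of *other entries of $F$*. Given a provisional bound on all entries of $F$, we need to open only one factor of the moment. A single global sum remains, and the provisional bound improves itself.

Several ingredients have precedents. Opening one factor of a moment is the Stein-type, or recursive, moment method [GNT, LS]. Self-improving bounds are common in proofs of local laws, for example [HKR]. Off-diagonal $T$-variables appear in [YYY]. The gain of a second factor $\Phi$ by inverting $1-M^2S$ is the "charged vertex" mechanism of [EKY]. Here we need that mechanism only once, and only for expectations.

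## 2. Reduction to a linear estimate

Assume (A1)–(A3). Since $\operatorname{Im}(Z-H)\ge n^{-C}$, we have $\|G\|\le n^C$. The same holds for the resolvent of any minor.

**Proposition 4.** *Let $D$ be a deterministic real diagonal matrix with $\|D\|\le C$, and suppose that $F=G^*DG$ satisfies $\|F\|_{\max}\prec1$. Let $\xi$ be a deterministic vector with $\|\xi\|_\infty\le2$, supported on a set $J$ with $|J|\le2$. Put*

$$u=G\xi,\qquad f=u^*Du\in\mathbb R,\qquad T_x=\sum_as_{xa}|u_a|^2,\qquad X_x=|u_x|^2-|M_x|^2T_x .$$

*Then for every fixed integer $p\ge3$,*

$$\sum_x\big|\mathbb E[X_xf^p]\big|\prec\theta\;\mathbb E(|f|+\Phi)^{p-2}.$$

**Proof of Theorem 1.** We may take $\beta$ real. Let $D_0$ be diagonal with entries $\beta_a-\sum_x\beta_x|M_x|^2s_{xa}$. The left side of (2) is $\|G^*D_0G\|_{\max}$, and $u^*D_0u=\sum_x\beta_xX_x$.

Suppose that, for some fixed $\gamma>0$,

$$\|G^*D_0G\|_{\max}\prec n^\gamma\theta. \tag{4}$$

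This holds for large $\gamma$ because $\|G\|\le n^C$. Apply Proposition 4 with $D=D_0/(n^\gamma\theta)$ and $p$ odd. Writing $\|f\|_{p+1}$ for the $L^{p+1}(\mathbb P)$ norm, we get

$$\|f\|_{p+1}^{p+1}=\frac1{n^\gamma\theta}\sum_x\beta_x\,\mathbb E[X_xf^p]\prec n^{-\gamma}\big(\|f\|_{p+1}+\Phi\big)^{p-2}.$$

Hence $\|f\|_{p+1}\prec n^{-\gamma/3}+\Phi$. Since $p$ is arbitrary, Markov's inequality gives $f=\xi^*F\xi\prec n^{-\gamma/3}+\Phi$. By polarization,

$$F_{yy'}=\frac14\sum_{\omega^4=1}\bar\omega\,(e_y+\omega e_{y'})^*F(e_y+\omega e_{y'})\prec n^{-\gamma/3}+n^{-\delta}.$$

So (4) holds with $\gamma$ replaced by $\max(2\gamma/3,\gamma-\delta)$. Finitely many repetitions bring $\gamma$ below any fixed positive number. ∎

## 3. Proof of Proposition 4

### 3.1 Two estimates that imply the proposition

We measure errors by

$$R=(|f|+\Phi)^{p-2},\qquad\sigma_x=\Phi^2\big(|u_x|^2+T_x\big)+\mathbf 1_{x\in J}+\sum_{a\in J}s_{xa}+\frac1n,\qquad r_x=\mathbb E[R\sigma_x].$$

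By (A1) and (A3) we have $\sum_x\sigma_x\prec\theta$.

Bounds of this kind pass to expectations. Indeed, all random variables estimated below have second moment at most $n^C$, while $R\sigma_x\ge n^{-C}$. Exceptional events are therefore negligible by Cauchy–Schwarz. In particular, $U\prec R\sigma_x$ implies $\mathbb EU\prec r_x$, and

$$\sum_xr_x\prec\theta\,\mathbb ER. \tag{5}$$

Define a row vector $v$ and matrices $A,Y,Y'$ by

$$v=u^*DG=\xi^*F,\qquad A=f^pG+pf^{p-1}uv,$$

$$Y_{ab}=(A_{aa}-f^pM_a)\,|u_b|^2,\qquad Y'_{ab}=A_{ab}\,u_a\overline{u_b}.$$

The hypotheses give $f,u_a,v_a\prec1$ for all $a$, and $u_a\prec\Phi$ for $a\notin J$. Hence $f^p,f^{p-1},A_{ab}\prec R$, and

$$(A-f^pM)_{ab}\prec\Phi R\quad(a\notin J),\qquad\quad Y_{ab},\,Y'_{ab}\prec R\big(|u_a|^2+|u_b|^2\big)\prec R. \tag{6}$$

We shall prove that, for all $x$ and $b$,

$$\mathbb E[X_xf^p]\prec r_x+\sum_bs_{xb}\Big(r_b+\big|(S\,\mathbb EY)_{xb}\big|+\big|(S'\,\mathbb EY')_{xb}\big|\Big), \tag{I}$$

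$$\big((1-M^2S)\,\mathbb EY\big)_{xb},\ \ \big((1-M^2S')\,\mathbb EY'\big)_{xb}\ \prec\ r_x+r_b+\delta_{xb}\Phi^{-2}r_x. \tag{II}$$

These two estimates imply the proposition. Let $L$ be the matrix of absolute values of the entries of $(1-M^2S)^{-1}$, and put $P=S^2L$. By (A1) and (A2), $P$ has bounded row and column sums, and its entries are $O(\Phi^2)$. So (II) gives

$$\sum_{x,b}s_{xb}\big|(S\,\mathbb EY)_{xb}\big|\prec\sum_{a,b}P_{ba}\big(r_a+r_b+\delta_{ab}\Phi^{-2}r_a\big)\le C\sum_ar_a .$$

The same argument applies to $S'$ and $Y'$, because $|s'_{xa}|\le s_{xa}$. Now sum (I) over $x$ and use (5).

For $x\in J$ we have $r_x\ge\mathbb ER$. In that case (I) follows from $X_xf^p\prec R$, and (II) follows from (6). From now on, fix $x\notin J$.

### 3.2 Removing row and column $x$

Let $h=He_x$. Let $\hat G$ be the inverse of $H-Z$ with row and column $x$ removed, extended by zeros. A hat on $u,f,v,A,Y,Y'$ or $T_x$ means that $G$ is replaced by $\hat G$ in its definition. Hatted quantities are independent of $h$, and $\hat u_x=\hat v_x=0$. We write $\mathbb E_x$ for expectation over $h$.

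The Schur complement formula and (1) give

$$Ge_x=G_{xx}(e_x-\hat Gh),\qquad e_x^*G=G_{xx}(e_x^*-h^*\hat G),\qquad\hat G=G-\frac{Ge_xe_x^*G}{G_{xx}}, \tag{7}$$

$$\Delta:=\frac1{M_x}-\frac1{G_{xx}}=h^*\hat Gh-H_{xx}-\sum_as_{xa}M_a. \tag{8}$$

By (A3), $|G_{xx}|^{\pm1}\prec1$. Hence $\Delta$, $(\hat Gh)_a$ and $(h^*\hat G)_a$ are $O_\prec(\Phi)$, and

$$G_{xx}=M_x+M_x^2\Delta+O_\prec(\Phi^2),\qquad\hat G_{ab}-G_{ab}\prec\Phi^2\quad(a,b\ne x). \tag{9}$$

**The vector $u$.** Put $g=h^*\hat u$. Since $\xi_x=0$, (7) gives

$$u_x=-G_{xx}\,g,\qquad\hat u=u+g\,Ge_x. \tag{10}$$

Thus $g\prec|u_x|\prec\Phi$. For $a\ne x$ we obtain

$$u_a=\hat u_a+M_x\,g\,(\hat Gh)_a+O_\prec(\Phi^2|u_x|)=\hat u_a+O_\prec(\Phi|u_x|). \tag{11}$$

**The quantities $v$ and $f$.** Here we use the hypothesis on all entries of $F$. By (10), the row vector $w=\hat u^*DG$ equals $v+\bar g\,e_x^*F$, so $w_a=v_a+O_\prec(\Phi)$ for every $a$. By (7) and $\hat u^*De_x=0$,

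$$w_x=-G_{xx}\,\hat vh,\qquad\hat v_a=w_a-w_xG_{xa}/G_{xx}.$$

Therefore

$$\hat vh\prec1,\qquad v_x=-M_x\,\hat vh+O_\prec(\Phi),\qquad v_a=\hat v_a+O_\prec(\Phi)\quad(a\ne x). \tag{12}$$

Again by (10), $\hat f=f+2\operatorname{Re}(gv_x)+|g|^2F_{xx}$. In particular $\hat f-f\prec\Phi$. Taylor's formula and (12) now give

$$f^p=\hat f^p+2p\hat f^{p-1}\operatorname{Re}(M_x\,g\,\hat vh)+O_\prec(\Phi^2R),\qquad f^p-\hat f^p,\ \ f^{p-1}-\hat f^{p-1}\prec\Phi R. \tag{13}$$

**The matrices $Y$ and $Y'$.** We claim that for $b\ne x$,

$$\sum_as_{xa}\Big(|\hat Y_{ab}-Y_{ab}|+|\hat Y'_{ab}-Y'_{ab}|\Big)\prec R(\sigma_x+\sigma_b). \tag{14}$$

Put $t_a=|u_x|^2+|u_a|^2+|u_b|^2\prec1$. The bounds above show that all entries of $\hat A$ are $O_\prec(R)$. So each of the four matrix entries in (14) is $O_\prec(Rt_a)$. There are three cases.

- The terms with $a\in J$ contribute $O_\prec(R\sum_{a\in J}s_{xa})$.
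- The terms with $a\in\{x,b\}$ contribute $O_\prec\big(\Phi^2R(|u_x|^2+|u_b|^2)\big)$, since $s_{xa}\le C\Phi^2$.
- For any other $a$, the entries $Y_{ab}$ and $Y'_{ab}$ are products of two factors. The first is the $(a,a)$ or $(a,b)$ entry of $f^p(G-M)+pf^{p-1}uv$. It is $O_\prec(\Phi R)$, and by (9) and (11)–(13) adding hats changes it by $O_\prec(\Phi^2R)$. The second is $|u_b|^2$ or $u_a\overline{u_b}$. It is at most $t_a$ in modulus, and by (11) it changes by $O_\prec(\Phi t_a)$. So the product changes by $O_\prec(\Phi^2Rt_a)$.

Summing with the weights $s_{xa}$ proves (14).

Both (I) and (II) involve the quantity

$$V:=\hat f^p\Delta+p\hat f^{p-1}g\,\hat vh=h^*\hat Ah-\hat f^p\Big(H_{xx}+\sum_as_{xa}M_a\Big). \tag{15}$$

### 3.3 Proof of (I)

Put $t=|u_x|^2+T_x$ and

$$Q=|g|^2-\hat T_x,\qquad q=g\sum_bs_{xb}\,\overline{\hat u_b}\,(\hat Gh)_b .$$

Then $\mathbb E_xQ=0$, $Q\prec t$ and $q\prec\Phi t$. By (9)–(11) and $s_{xx}\le C\Phi^2$,

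$$|u_x|^2=|M_x|^2|g|^2\big(1+2\operatorname{Re}(M_x\Delta)\big)+O_\prec(\Phi^2t),\qquad T_x=\hat T_x+2\operatorname{Re}(M_xq)+O_\prec(\Phi^2t).$$

Thus

$$|M_x|^{-2}X_x=Q+2\operatorname{Re}\big(M_x(|g|^2\Delta-q)\big)+O_\prec(\Phi^2t).$$

Multiplying by the expansion of $f^p$ in (13) gives

$$|M_x|^{-2}X_xf^p=Q\hat f^p+2\operatorname{Re}\Big(M_x\big[QV+\hat f^p(\hat T_x\Delta-q)\big]\Big)+O_\prec(R\sigma_x). \tag{16}$$

The first term has expectation zero. For the square bracket, we have

$$\mathbb E_x\Delta=\sum_as_{xa}(\hat G_{aa}-M_a),\qquad\mathbb E_xq=\sum_{a,b}s_{xa}s_{xb}\,\hat G_{ba}\,\hat u_a\overline{\hat u_b}.$$

Since $H_{xx}$ is independent of $Q$, (15) shows that $\mathbb E_x[QV]$ is the covariance of the quadratic forms $h^*\hat u\hat u^*h$ and $h^*\hat Ah$. The entries of $h$ are independent and centred, so

$$\mathbb E_x[QV]=\sum_{a,b}\Big(s_{xa}s_{xb}\,\hat A_{ba}+s'_{xa}\overline{s'_{xb}}\,\hat A_{ab}\Big)\hat u_a\overline{\hat u_b}+\sum_ak_a\hat A_{aa}|\hat u_a|^2,$$

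where $k_a=\mathbb E|h_a|^4-2s_{xa}^2-|s'_{xa}|^2=O(\Phi^2s_{xa})$. The last sum is $O_\prec(R\sigma_x)$.

Insert $\hat A_{ba}=\hat f^p\hat G_{ba}+p\hat f^{p-1}\hat u_b\hat v_a$. The first part cancels $\hat f^p\,\mathbb E_xq$. The second part, added to $\hat f^p\hat T_x\mathbb E_x\Delta$, gives $\hat T_x\sum_as_{xa}(\hat A_{aa}-\hat f^pM_a)$. As $\hat u_x=0$, we conclude that

$$\mathbb E_x\big[QV+\hat f^p(\hat T_x\Delta-q)\big]=\sum_{b\ne x}\Big(s_{xb}\,(S\hat Y)_{xb}+\overline{s'_{xb}}\,(S'\hat Y')_{xb}\Big)+O_\prec(R\sigma_x).$$

Remove the hats on the right using (14), and take expectations in (16). This proves (I).

### 3.4 Proof of (II)

For $b=x$, (6) bounds both expressions in (II) by $\mathbb E[R(|u_x|^2+T_x)]\le\Phi^{-2}r_x$.

Let $b\ne x$. By (7) and (9)–(13),

$$A_{xx}-f^pM_x=f^p(G_{xx}-M_x)+pf^{p-1}u_xv_x=M_x^2V+O_\prec(\Phi^2R),$$

$$A_{xb}=f^pG_{xb}+pf^{p-1}u_xv_b=-M_x(h^*\hat A)_b+O_\prec(\Phi^2R).$$

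Both quantities are $O_\prec(\Phi R)$ by (6). Also $u_x=-M_xg+O_\prec(\Phi|u_x|)$ and $u_b=\hat u_b+O_\prec(\Phi|u_x|)$. Hence, up to errors $O_\prec(R(\sigma_x+\sigma_b))$,

$$Y_{xb}=M_x^2\,V\,|\hat u_b|^2,\qquad Y'_{xb}=M_x^2\,(h^*\hat A)_b\,(h^*\hat u)\,\overline{\hat u_b}.$$

Applying $\mathbb E_x$ to the right sides gives exactly $M_x^2(S\hat Y)_{xb}$ and $M_x^2(S'\hat Y')_{xb}$. Remove the hats using (14) and take expectations. This proves (II), and with it Proposition 4 and Theorem 1. ∎

## 4. Proof of Corollary 2

Condition (A1) follows from (3) and $\Phi^2\ge W^{-d}$. Condition (A2) is deterministic, and [YY] takes it from [BYYY]. We include a short proof. In this section $\|\cdot\|$ is the maximal absolute row sum.

For the given $z$ we have $|m|\le1$ and $\operatorname{Im}m\ge c$. So $|1-m^2|\ge(\operatorname{Im}m)^2$, and the parallelogram law gives $|1+m^2|\le2-c_1$ for some $c_1>0$.

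By (3), both $S$ and $S^2$ dominate, entry by entry, a matrix $S_0$ with entries $cW^{-d}\mathbf 1_{|x-y|\le c_sW/2}$. Its row sums have a common value $\nu\ge c$. For $K=m^2S$ and small $\zeta$,

$$\|K+K^2\|\le\|S-S_0\|+\|S^2-S_0\|+|1+m^2|\,\nu\le(1+\zeta)+(1+\zeta)^2-c_1\nu\le2-c .$$

Since $(1-K)(2+K)=2-(K+K^2)$, a Neumann series gives

$$\|(1-m^2S)^{-1}\|\le C. \tag{17}$$

Write $M_x=m+\mu_x$ and $\varrho_x=z_x-z+m(\sum_ys_{xy}-1)$, so that $\|\varrho\|_\infty\le c_0$. With entrywise products of vectors, (1) becomes

$$\mu=(1-m^2S)^{-1}\big(m^2\varrho+m\,\mu\,(\varrho+S\mu)\big).$$

For small $c_0$, the right side is a contraction of a small fixed ball in $\ell^\infty$. Its unique fixed point there is the solution near $m$, and it satisfies $\|\mu\|_\infty\le Cc_0$.

Thus $c\le|M_x|\le C$. Moreover, $1-M^2S$ and its transpose both lie within $Cc_0$ of $1-m^2S$, so by (17) both have bounded inverses. Finally, $S'=S$ in the real case, and in the complex case $S'$ is diagonal with entries $O(W^{-d})$. This proves (A2). Corollary 2 is now the case $y=y'$ of Theorem 1. ∎

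## 5. Proof of Theorem 3

Now $G=(H-z)^{-1}$ and $M=m$, where $z=E+i\eta$ and $|E|\le2-\kappa$. Fix a small $\tau>0$. We use two standard results, both also used in [YY].

- **Local law** [EKYY2, Theorem 2.3]. For $N^\tau W^{-d}\le\eta\le1$, we have $\|G-m\|_{\max}\prec(W^d\eta)^{-1/2}$. The stability bound required there is (17).
- **Large deviations** [EKYY1, Appendix B]. Let $\chi_a$ be independent and centred, with unit variance and bounded moments of all orders. For deterministic coefficients,
$$\sum_ac_a\chi_a\prec\Big(\sum_a|c_a|^2\Big)^{1/2},\qquad\sum_{a,b}c_{ab}(\bar\chi_a\chi_b-\delta_{ab})\prec\Big(\sum_{a,b}|c_{ab}|^2\Big)^{1/2}.$$

Take $\eta=\min(1,N^{2\tau}W^2/N^2)$. Then $\eta\ge W^2/N^2$, and $N\prec W^{1+d/2}$ gives $W^d\eta\ge N^\tau$. By the local law and Ward's identity $\sum_x|G_{xy}|^2=\operatorname{Im}G_{yy}/\eta$, condition (A3) holds with $\Phi=N^{-\tau/2}$ and $\Gamma^2=1/\eta$.

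**Step 1: the mass of a column in a ball.** The eigenvalues of $S$ are $\phi(t)=\sum_xs_{0x}e^{it\cdot x}$, for $t\in\frac{2\pi}N\mathbb Z^d\cap(-\pi,\pi]^d$. By (3), $s_{0\cdot}$ dominates a constant multiple of the uniform law on a cube of side comparable to $W$. The Fourier transform of that law is a product of normalized Dirichlet kernels, so $|\phi(t)|\le\exp(-c\min(1,W^2|t|^2))$.

Using Parseval's identity for the range $W|t|>1$, we get for $k\ge2$

$$\|S^k\|_{\max}\le N^{-d}\sum_te^{-ckW^2|t|^2}+e^{-c(k-2)}\sum_xs_{0x}^2\le C\big(W^{-d}k^{-d/2}+N^{-d}\big).$$

The final bound also holds for $k=1$, by (3).

Let $B$ be a ball of radius $l\in[W,N]$. Since $d\ge2$ and $\|S^k\mathbf 1_B\|_\infty\le1$, it follows that

$$\|S^k\mathbf 1_B\|_\infty\le\frac{Cl^2}{W^2k}+\frac{Cl^2}{N^2}\qquad(k\ge1).$$

Also $1-|m|^2=\eta|m|^2/\operatorname{Im}m\ge cW^2/N^2$. So the vector $\beta=\sum_{k\ge0}|m|^{2k}S^k\mathbf 1_B$ satisfies $\|\beta\|_\infty\le C(l/W)^2\log N$. It solves $(1-|m|^2S)\beta=\mathbf 1_B$. Corollary 2, applied to $\beta/\|\beta\|_\infty$, gives

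$$\sum_{x\in B}|G_{xy}|^2\prec\frac{l^2}{W^2}\Big(1+\frac{\Phi^2}\eta\Big) \tag{18}$$

whenever $\|G-m\|_{\max}\prec\Phi$ and $W^{-d/2}\le\Phi\le N^{-\tau/2}$.

**Step 2: improving $\Phi$.** This is the usual bootstrap [EKYY1, YY]. Put $\Psi=\max(W^{-d/2},N^{-\tau/2}\Phi)$, so that $\Phi^2\le\Psi$. By (3), and by (18) with $l$ comparable to $W$, we have $T_{xy}\prec\Psi^2$.

Formulas (7)–(9) hold for every $x$. Together with the linear large deviation bound they give, for $x\ne y$,

$$G_{xy}\prec\Big(\sum_as_{xa}|\hat G_{ay}|^2\Big)^{1/2}\prec T_{xy}^{1/2}+\Phi^2\prec\Psi .$$

Hence $\hat G_{ab}\prec\Psi+\delta_{ab}$. The quadratic large deviation bound and (8) give $\Delta=\sum_as_{xa}(G_{aa}-m)+O_\prec(\Psi)$. By (9),

$$G_{xx}-m=m^2\sum_as_{xa}(G_{aa}-m)+O_\prec(\Psi).$$

Now (17) yields $\|G-m\|_{\max}\prec\Psi$. After finitely many repetitions we reach $\Phi=W^{-d/2}$, and (18) becomes

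$$\sum_{x\in B}|G_{xy}|^2\prec(l/W)^2. \tag{19}$$

**Step 3: eigenvectors.** We use a positivity argument familiar from work on eigenstate thermalization [CES]. Let $\Pi$ be the coordinate projection onto $B$, and put $w_\alpha=\eta/|\lambda_\alpha-z|^2$. Then

$$\sum_{x,y\in B}|G_{xy}|^2\ge\|\Pi(\operatorname{Im}G)\Pi\|_{\rm HS}^2=\sum_{\alpha,\alpha'}w_\alpha w_{\alpha'}|\psi_\alpha^*\Pi\psi_{\alpha'}|^2\ge\frac1{4\eta^2}\sum_{\alpha:|\lambda_\alpha-E|\le\eta}\|\Pi\psi_\alpha\|^4 .$$

Sum this over an $\eta$-net of $O(1/\eta)$ energies in $[-2+\kappa,2-\kappa]$, and over all $N^d$ centres of $B$. A pair $x,y$ with $|x-y|\le l$ lies in $B$ for at least $2^{-d}|B|$ centres. So (19) gives, for $W\le l\le N$,

$$N^{-d}\sum_{\alpha:|\lambda_\alpha|<2-\kappa}\pi_\alpha(l)\prec\frac{\eta\,l^2}{W^2}\le N^{2\tau}\frac{l^2}{N^2},\qquad\pi_\alpha(l):=\sum_{|x-y|\le l}|\psi_\alpha(x)|^2|\psi_\alpha(y)|^2. \tag{20}$$

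A sum of squares of nonnegative numbers is at most the square of their sum. Hence $\alpha\in\mathcal A_{\varepsilon,\kappa,l}$ implies $\pi_\alpha(l)\ge1-\varepsilon^2\ge3/4$. There are three ranges of $l$.

- If $l\ge W$, then (20) gives $N^{-d}|\mathcal A_{\varepsilon,\kappa,l}|\prec N^{2\tau}(l/N)^2$.
- If $N^{-\tau}W\le l<W$, use $\pi_\alpha(l)\le\pi_\alpha(W)$. This costs another factor $N^{2\tau}$.
- If $l<N^{-\tau}W$, apply the local law on a net of energies at height $\eta_0=N^\tau W^{-d}$. For $|\lambda_\alpha-E|\le\eta_0$ it gives $|\psi_\alpha(x)|^2\le2\eta_0\operatorname{Im}G_{xx}(E+i\eta_0)\prec\eta_0$. So every bulk eigenvector has $\pi_\alpha(l)\prec l^d\eta_0\le N^{-\tau}$. Thus $\mathcal A_{\varepsilon,\kappa,l}$ is empty with probability at least $1-N^{-K}$, for every fixed $K$.

Since $\tau$ is arbitrarily small, Theorem 3 follows. ∎

## References

[BYY] P. Bourgade, H.-T. Yau, J. Yin, *Random band matrices in the delocalized phase, I: Quantum unique ergodicity and universality*, Comm. Pure Appl. Math. 73 (2020).

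[BYYY] P. Bourgade, F. Yang, H.-T. Yau, J. Yin, *Random band matrices in the delocalized phase, II: Generalized resolvent estimates*, arXiv:1807.01562.

[CES] G. Cipolloni, L. Erdős, D. Schröder, *Eigenstate thermalization hypothesis for Wigner matrices*, Comm. Math. Phys. 388 (2021).

[DYYY1] S. Dubova, K. Yang, H.-T. Yau, J. Yin, *Delocalization of two-dimensional random band matrices*, arXiv:2503.07606.

[DYYY2] S. Dubova, F. Yang, H.-T. Yau, J. Yin, *Delocalization of non-mean-field random matrices in dimensions $d\ge3$*, arXiv:2507.20274.

[EKY] L. Erdős, A. Knowles, H.-T. Yau, *Averaging fluctuations in resolvents of random band matrices*, Ann. Henri Poincaré 14 (2013), 1837–1926.

[EKYY1] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *Delocalization and diffusion profile for random band matrices*, Comm. Math. Phys. 323 (2013), 367–416.

[EKYY2] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, *The local semicircle law for a general class of random matrices*, Electron. J. Probab. 18 (2013); arXiv:1212.0164.

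[ER] L. Erdős, V. Riabov, *The zigzag strategy for random band matrices*, arXiv:2506.06441.

[GNT] F. Götze, A. Naumov, A. Tikhomirov, *Local semicircle law under moment conditions. Part I: The Stieltjes transform*, arXiv:1510.07350.

[HKR] Y. He, A. Knowles, R. Rosenthal, *Isotropic self-consistent equations for mean-field random matrices*, Probab. Theory Related Fields 171 (2018).

[HM] Y. He, M. Marcozzi, *Diffusion profile for random band matrices: a short proof*, arXiv:1804.09446.

[LS] J. O. Lee, K. Schnelli, *Local law and Tracy–Widom limit for sparse random matrices*, arXiv:1605.08767.

[YY] F. Yang, J. Yin, *Random band matrices in the delocalized phase, III: Averaging fluctuations*, arXiv:1807.02447.

[YYY] F. Yang, H.-T. Yau, J. Yin, *Delocalization and quantum diffusion of random band matrices in high dimensions I, II*, arXiv:2104.12048 and arXiv:2107.05795.

[YaY] H.-T. Yau, J. Yin, *Delocalization of one-dimensional random band matrices*, arXiv:2501.01718.
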